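\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bb}{\mathbf b}
\newcommand{\bnu}{{\boldsymbol\nu}}
\newcommand{\cD}{\mathcal D}
\newcommand{\Wl}{W_{\mathrm{loc}}}
\newcommand{\qbinom}[2]{\genfrac[]{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Homomorphisms between global Weyl modules in all types}
\author{Claude}
\date{Autonomous unpublished manuscript}

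\begin{abstract}
Let $\g$ be a simple Lie algebra and let $A$ be $\C[t]$ or $\C[t^{\pm1}]$. Bennett, Chari, Greenstein and Manning computed the homomorphisms between global Weyl modules for $\g\otimes A$ in types $A$ and $C$, and for special highest weights in the other types. We remove the restrictions on the type and on the weights. We decide when the space of homomorphisms is non-zero, and identify it with the dual of a commutative algebra built from the fundamental local Weyl modules. For classical $\g$ it is a cyclic bimodule whose graded rank is a shifted product of Gaussian binomial coefficients. The injectivity conjectured by these authors fails in every type other than $A$ and $C$, and we find all pairs of global Weyl modules for which it holds.
\end{abstract}
\maketitle

\section*{Introduction}
Let $\g$ be a complex simple Lie algebra and let $A$ be $\C[t]$ or $\C[t^{\pm1}]$. The global Weyl module $W_A(\lambda)$ of Chari and Pressley \cite{CP} is the universal $\g$-integrable module for $\g\otimes A$ of highest weight $\lambda$. Its endomorphisms form a ring $\bA_\lambda$ of partially symmetric polynomials, or Laurent polynomials.

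A comparison with Verma modules led Bennett, Chari, Greenstein and Manning \cite{BCGM} to study the spaces
\[
H(\mu,\lambda)=\Hom_{\g\otimes A}(W_A(\mu),W_A(\lambda)).
\]
In types $A$ and $C$ they proved that $H(\mu,\lambda)=0$ for $\mu\ne\lambda$, and that non-zero endomorphisms are injective. In the other types they obtained the same result for $\lambda$ supported on the nodes of comark one, and showed by an example that the vanishing fails in general. They expected all non-zero homomorphisms to be injective, and conjectured this for maps into tensor products of fundamental global Weyl modules. We know of no later progress on $H(\mu,\lambda)$; see the survey \cite[\S5.3.5]{BCKV}.

We treat all $\g$, $\lambda$ and $\mu$. For dominant $\nu$, write $\nu\preceq\omega_i$ if $\nu\le\omega_i$ and $\nu$ is congruent to a Weyl conjugate of $\omega_i$ modulo the lattice spanned by the long roots.

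\begin{thm}\label{intro}
Let $\g$ be any simple Lie algebra and let $\lambda=\omega_{i_1}+\dots+\omega_{i_m}$.
\begin{enumerate}[\rm(i)]
\item $H(\mu,\lambda)\neq0$ if and only if $\mu=\nu^1+\dots+\nu^m$ with $\nu^a\preceq\omega_{i_a}$. Moreover
\[
H(\mu,\lambda)\cong\Hom_{\bA_\lambda}(\bB_{\lambda,\mu},\bA_\lambda),
\]
where $\bB_{\lambda,\mu}$ is the quotient of $\bA_\lambda\otimes\bA_\mu$ defined in Section~\ref{defB}.
\item $H(\mu,\lambda)$ is a free $\bA_\lambda$-module if $\g$ is not of type $E_7$ or $E_8$. If $\g$ is classical or of type $G_2$, it is generated over $\bA_\lambda\otimes\bA_\mu$ by one homomorphism.
\item If $\g$ is not of type $A$ or $C$ and $\theta$ is the highest root, some non-zero homomorphism $W_A(\theta)\to W_A(2\theta)$ is not injective.
\end{enumerate}
\end{thm}

Theorems \ref{dual}, \ref{free} and \ref{inj} are more precise. They give the rank in all types, and a presentation and the graded rank in the classical types. They determine, for every $\g$, when all non-zero elements of $H(\mu,\lambda)$ are injective. Apart from one family of weights in type $E_7$, they also determine when $W_A(\mu)$ embeds in $W_A(\lambda)$.

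Our starting point is the computation in \cite{BCGM} of maps into a tensor product of fundamental global Weyl modules. It describes $H(\mu,\lambda)$ away from the discriminant in $\Spec\bA_\lambda$. To extend the description across the discriminant we use the identification of local Weyl modules with Demazure modules, due to Chari--Loktev, Fourier--Littelmann and Naoi \cite{CL,FoL,N}. For simply laced $\g$ it has the known consequence that maps between graded local Weyl modules are unique up to a scalar; see \cite{KN} and \cite[\S5.3.4]{BCKV}. We observe that, by Nakayama's lemma, this uniqueness makes $H(\mu,\lambda)$ the dual of a cyclic module, which is then determined by its generic fibre. Related uses of the Heisenberg algebra occur in Zhu's work on level one Demazure modules \cite{Z}, and invariants of principal subspaces in lattice vertex algebras were computed by Kawasetsu \cite{K}. We reach the types that are not simply laced by folding.

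Section~\ref{s1} collects the facts on global Weyl modules that we need. Section~\ref{s2} states the results and the questions left open. Section~\ref{s3} studies singular vectors in local Weyl modules. The three theorems are proved in Sections \ref{s4}, \ref{s5} and \ref{s6}.

\section{Global Weyl modules}\label{s1}

\subsection{}
Fix a triangular decomposition $\g=\n^-\oplus\h\oplus\n^+$, with Chevalley generators $x_i^\pm,h_i$, simple roots $\alpha_i$ and fundamental weights $\omega_i$, $i\in I$. We use Bourbaki's numbering, regard $B_2$ as $C_2$ and $D_3$ as $A_3$, and put $\omega_0=0$. The invariant form satisfies $(\theta,\theta)=2$. Let $P$ be the weight lattice, $P^+$ the set of dominant weights and $Q_\ell$ the lattice spanned by the long roots. In the simply laced case all roots are long. A node $i$ is long or short according as $\alpha_i$ is. A sum of simple roots has \emph{full support} if every simple root occurs in it.

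For $\lambda\in P^+$ put $\lambda_i=\lambda(h_i)$ and $|\lambda|=\sum_i\lambda_i$, and let $V(\lambda)$ be the simple $\g$-module of highest weight $\lambda$. We write $\g[t]=\g\otimes\C[t]$.

\subsection{}
The module $W_A(\lambda)$ has a generator $w_\lambda$ and the relations
\[
(\n^+\otimes A)w_\lambda=0,\qquad h_iw_\lambda=\lambda_iw_\lambda,\qquad (x_i^-)^{\lambda_i+1}w_\lambda=0 .
\]
Write $\lambda=\omega_{i_1}+\dots+\omega_{i_m}$, and let $\Sg_\lambda\subset\Sg_m$ be the stabilizer of $(i_1,\dots,i_m)$. Denote the variables of $A^{\otimes m}$ by $z_1,\dots,z_m$. By \cite{CP,CFK}, the endomorphism ring of $W_A(\lambda)$ is $\bA_\lambda=(A^{\otimes m})^{\Sg_\lambda}$, where $\sum_{i_a=i}f(z_a)$ is the endomorphism $w_\lambda\mapsto(h_i\otimes f)w_\lambda$. This ring is generated by the coefficients of
\[
p_i(u)=\prod_{i_a=i}(u-z_a),\qquad i\in I,
\]
together with the $p_i(0)^{-1}$ in the Laurent case. The corresponding polynomials for $\bA_\mu$ are denoted $r_i(u)$. Put $\Delta_\lambda=\prod_{a\ne b}(z_a-z_b)\in\bA_\lambda$.

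A vector is \emph{singular} if $\n^+\otimes A$ kills it. Evaluation at $w_\mu$ identifies $H(\mu,\lambda)$ with the space of singular vectors of weight $\mu$ in $W_A(\lambda)$. Composition makes it a module over $\bA_\lambda\otimes\bA_\mu$, and the action of $\bA_\mu$ comes from the action of $\h\otimes A$ on singular vectors. For $A=\C[t]$ everything is graded by $\deg t=1$, with $w_\lambda$ in degree zero.

\subsection{}\label{known}
Let $\Wl(\lambda)$ be the fibre of $W_{\C[t]}(\lambda)$ at $z=0$. If $M$ is a finite-dimensional graded $\g[t]$-module, then $\g\otimes A$ acts on $M\otimes A$ by
\[
(x\otimes f)(v\otimes g)=\sum_{k\ge0}(x\otimes t^k)v\otimes f^{(k)}g/k!.
\]
Let $M^c$ be the fibre of $M\otimes A$ at a closed point $c$ of $\Spec A$.

\begin{prop}
\begin{enumerate}[\rm(i)]
\item $W_A(\lambda)$ is a free $\bA_\lambda$-module of finite rank.
\item Its fibre at $z=(c_1,\dots,c_m)$ is $\bigotimes_c\Wl(\lambda^c)^c$, where $\lambda^c=\sum_{c_a=c}\omega_{i_a}$.
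\item $W_A(\omega_i)\cong\Wl(\omega_i)\otimes A$, compatibly with the action of $\bA_{\omega_i}=A$.
\end{enumerate}
\end{prop}

For (i) see \cite{CP,CL,FoL,N}, and for (ii) see \cite{CP,FL,CFK}. They imply that $W_{\C[t^{\pm1}]}(\lambda)$ is obtained from $W_{\C[t]}(\lambda)$ by inverting $z_1\cdots z_m$, since the natural map is bijective on fibres. On each of these fibres $\n^+[t]$ and $\n^+[t^{\pm1}]$ have the same image. Hence the spaces $H(\mu,\lambda)$ for the two rings are related by the same localization. Part (iii) is \cite[\S4.4]{BCGM} for $\C[t]$, and follows for $\C[t^{\pm1}]$ by localization.

\subsection{}\label{tensor}
Put
\[
T(\lambda)=\bigotimes_{a=1}^mW_A(\omega_{i_a})=\Big(\bigotimes_{a=1}^m\Wl(\omega_{i_a})\Big)\otimes A^{\otimes m}.
\]
The group $\Sg_\lambda$ acts by permuting the factors. Sending $w_\lambda$ to the tensor product of the generators gives an $\Sg_\lambda$-equivariant map of free $A^{\otimes m}$-modules
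\[
W_A(\lambda)\otimes_{\bA_\lambda}A^{\otimes m}\longrightarrow T(\lambda).
\]
By Proposition~\ref{known} it is bijective on the fibres where $\Delta_\lambda\ne0$. It is therefore injective, and its cokernel is killed by a power $\delta_\lambda$ of $\Delta_\lambda$. Taking invariants, we obtain
\begin{equation}\label{sandwich}
\delta_\lambda\,T(\lambda)^{\Sg_\lambda}\subset W_A(\lambda)\subset T(\lambda)^{\Sg_\lambda}.
\end{equation}

Let $S(i,\nu)$ be the space of singular vectors of weight $\nu$ in $\Wl(\omega_i)$, and let $H^T(\mu,\lambda)$ be the space of singular vectors of weight $\mu$ in $T(\lambda)$. By \cite[Theorem 2]{BCGM},
\begin{equation}\label{HT}
H^T(\mu,\lambda)=\bigoplus_{\nu^1+\dots+\nu^m=\mu}S(i_1,\nu^1)\otimes\dots\otimes S(i_m,\nu^m)\otimes A^{\otimes m}.
\end{equation}
One can also see this by evaluating at the points with $\Delta_\lambda\ne0$, where the Chinese remainder theorem lets $\n^+\otimes A$ act on the factors independently.

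\section{The main results}\label{s2}

\subsection{}\label{table}
For simply laced $\g$ and dominant $\nu$, the relation $\nu\preceq\omega_i$ just means $\nu\le\omega_i$. Define
\[
N=1\ \ (A_n,\,C_n),\qquad N=n-1\ \ (B_n),\qquad N=n-2\ \ (D_n),\qquad N=2\ \ (G_2).
\]
Outside types $E_7$ and $E_8$, the strict relations are the following.
\[
\begin{array}{ll}
A_n,B_n,C_n,D_n,G_2:&\omega_{i-2j}\prec\omega_i\quad\text{for } 2\le 2j\le i\le N;\\[2pt]
F_4:&0\prec\omega_1;\qquad 0,\ \omega_1,\ 2\omega_4\prec\omega_2;\qquad\omega_4\prec\omega_3;\\[2pt]
E_6:&0\prec\omega_2;\qquad 0,\ \omega_2,\ \omega_1+\omega_6\prec\omega_4;\qquad\omega_6\prec\omega_3;\qquad\omega_1\prec\omega_5.
\end{array}
\]
A \emph{decomposition} of $\mu$ is a sequence $\bnu=(\nu^1,\dots,\nu^m)$ with sum $\mu$ such that $\nu^a\preceq\omega_{i_a}$ for all $a$. Let $\cD(\mu,\lambda)$ be the set of decompositions. We call $\bnu$ \emph{elementary} if each $\nu^a$ is zero or fundamental.

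\subsection{}\label{defB}
For $\nu\preceq\omega_i$, the ring $\bA_\nu$ attached to $\C[t]$ acts on $S(i,\nu)$. Its image $\bb(i,\nu)$ in the endomorphisms of $S(i,\nu)$ is a finite-dimensional graded algebra. Let $r_j^{i,\nu}(u)\in\bb(i,\nu)[u]$ be the image of the $j$th monic polynomial of $\bA_\nu$.

Outside types $E_7$ and $E_8$, Proposition~\ref{fund} shows that $\bb(i,\nu)=\C$ and $r_j^{i,\nu}=u^{\nu_j}$, with two exceptions. These are $(i,\nu)=(4,\omega_2)$ in type $E_6$ and $(i,\nu)=(2,\omega_1)$ in type $F_4$. There $\bb(i,\nu)=\C[\varepsilon]/(\varepsilon^2)$, and the only non-constant polynomial is $u-\varepsilon$.

Define $\bB_{\lambda,\mu}$ to be the image of the homomorphism of $\bA_\lambda$-algebras
\begin{equation}\label{B}
\bA_\lambda\otimes\bA_\mu\longrightarrow\prod_{\bnu\in\cD(\mu,\lambda)}\Big(\bigotimes_a\bb(i_a,\nu^a)\Big)\otimes A^{\otimes m},\qquad
r_j(u)\longmapsto\Big(\prod_a r_j^{i_a,\nu^a}(u-z_a)\Big)_{\bnu}.
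\end{equation}
In the Laurent case this makes sense because each component of the image of $r_j(0)$ is a unit modulo nilpotents.

\begin{thm}\label{dual}
For every simple $\g$ and all $\lambda,\mu\in P^+$ there is an isomorphism of $\bA_\lambda\otimes\bA_\mu$-modules
\[
H(\mu,\lambda)\cong\Hom_{\bA_\lambda}(\bB_{\lambda,\mu},\bA_\lambda).
\]
This module has rank $\sum_{\bnu\in\cD(\mu,\lambda)}\prod_a\dim\bb(i_a,\nu^a)$ over $\bA_\lambda$. It is non-zero if and only if $\cD(\mu,\lambda)\ne\emptyset$.
\end{thm}

\subsection{}
In most types we can say more. Put $d(\lambda,\mu)=\frac12\big((\lambda,\lambda)-(\mu,\mu)\big)$.

\begin{thm}\label{free}
\begin{enumerate}[\rm(i)]
\item Let $\g$ be classical or of type $G_2$. Then $H(\mu,\lambda)\ne0$ if and only if
\[
\lambda-\mu=\sum_{i=2}^Nk_i(\omega_i-\omega_{i-2})\qquad\text{with } k_i\in\Z_{\ge0}.
\]
In that case put $k_i=0$ for all other $i$. The $\bA_\lambda$-algebra $\bB_{\lambda,\mu}$ is generated by the coefficients of monic polynomials $r_i,f_i$ of degrees $\mu_i,k_i$, with defining relations
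\begin{equation}\label{rel}
r_i(u)f_i(u)=p_i(u)f_{i+2}(u),\qquad i\in I,
\end{equation}
and $H(\mu,\lambda)$ is a free $\bB_{\lambda,\mu}$-module of rank one. It is free of rank $\prod_i\binom{\mu_i+k_i}{k_i}$ over $\bA_\lambda$. For $A=\C[t]$ its graded rank is
\[
q^{\,d(\lambda,\mu)-\sum_i\mu_ik_i}\ \prod_{i=2}^N\qbinom{\mu_i+k_i}{k_i}_q .
\]
\item $H(\mu,\lambda)$ is also a free $\bA_\lambda$-module in types $F_4$ and $E_6$.
\end{enumerate}
\end{thm}

\subsection{}
Call a relation $\nu\preceq\omega_i$ \emph{good} in each of the following cases:
\begin{itemize}
\item $\nu=0$;
\item $\nu$ is fundamental and $\nu\notin Q_\ell$;
\item $\nu$ is fundamental and $\omega_i-\nu$ does not have full support.
\end{itemize}
For classical $\g$ and for $G_2$ all relations are good.

\begin{thm}\label{inj}
Let $\g$ be any simple Lie algebra and suppose that $H(\mu,\lambda)\neq0$.
\begin{enumerate}[\rm(i)]
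\item All non-zero elements of $H(\mu,\lambda)$ are injective if and only if $\mu$ has exactly one decomposition and all its relations $\nu^a\preceq\omega_{i_a}$ are good.
\item $H(\mu,\lambda)$ contains an injective map if $\mu$ has an elementary decomposition and
\[
|\mu|<|\lambda|\qquad\text{or}\qquad\prod_i\mu_i!\ge\prod_i\lambda_i!.
\]
The converse holds, except possibly when $\g$ is of type $E_7$, $|\mu|=|\lambda|$ and $\mu_5\ne\lambda_5$.
\end{enumerate}
\end{thm}

Thus for classical $\g$ the two familiar properties of maps between Verma modules hold or fail together: all non-zero maps are injective exactly when the rank is at most one. It can also happen that no map is injective. For example, in type $D_n$ with $n\ge6$ the module $H(\omega_2+\omega_4,2\omega_4)$ has rank two and contains no embedding.

\subsection{}
At a node of comark one the only $\nu\preceq\omega_i$ is $\omega_i$, so we recover the one-variable case of \cite[Theorem 3]{BCGM}.

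If $\g$ is not of type $A$ or $C$, then $\theta$ is fundamental and $\cD(\theta,2\theta)=\{(\theta,0),(0,\theta)\}$. This gives Theorem~\ref{intro}(iii). The conjecture in \cite[\S2.5]{BCGM}, that non-zero maps $W_A(\mu)\to T(\lambda)$ are injective, fails for a simple reason. The module $W_A(\theta)$ has an invariant vector $c\ne0$, and
\[
W_A(\theta)\longrightarrow W_A(\theta)\otimes W_A(\theta),\qquad v\longmapsto v\otimes c-c\otimes v,
\]
is a non-zero homomorphism which kills $c$.

In types $E_7$ and $E_8$ we have not tabulated the finitely many algebras $\bb(i,\nu)$, and we do not know whether $H(\mu,\lambda)$ is always free. The criteria for non-vanishing and for injectivity do not require such a table. We leave open the excepted case of Theorem~\ref{inj}(ii), and we do not consider rings in several variables.

\section{Singular vectors in local Weyl modules}\label{s3}

\subsection{}\label{extremal}
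Let $\hat\g$ be the untwisted affine algebra of $\g$. Let $L$ be the direct sum of its irreducible integrable highest weight modules of level one, one for each highest weight modulo the null root. Every $\lambda\in P^+$ is the $\h$-weight of an extremal vector $e^\lambda\in L$, unique up to a scalar. Let $D(\lambda)=U(\g[t])e^\lambda$ be the Demazure module.

Call $\lambda$ \emph{thin} if $\sum_{i\text{ short}}\lambda_i\le1$. Then
\begin{equation}\label{WD}
\Wl(\lambda)\cong D(\lambda)\qquad\text{for thin }\lambda .
\end{equation}
For simply laced $\g$ this is \cite[Theorem 7]{FoL}. In the other types, \cite[Theorem A]{N} gives a filtration of $\Wl(\lambda)$ by level one Demazure modules. Its length is that of a filtration of the local Weyl module for the type $A$ subalgebra on the short nodes. For thin $\lambda$ the latter module is simple, so the length is one. We use \eqref{WD} as an identification.

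The next lemma is a form of the presentation of Demazure modules found by Joseph and Mathieu; compare \cite{FoL}.

\begin{lem}
Let $\mu$ be thin and let $M$ be an integrable $\hat\g$-module of level one. Let $v\in M$ be a non-zero affine weight vector of $\h$-weight $\mu$, killed by $\n^+[t]$ and $t\h[t]$. Then $v$ is an extremal vector of an irreducible highest weight submodule of $M$. In particular, $U(\g[t])v\cong\Wl(\mu)$.
\end{lem}

\begin{proof}
By \eqref{WD}, $v$ generates a quotient of $D(\mu)$. Let $\xi$ be its affine weight. Since $e^\mu$ is extremal, we have
\begin{equation}\label{dem}
x_\beta^{\max(0,-\xi(\beta^\vee))+1}v=0\qquad\text{for every positive real root $\beta$ of $\hat\g$}.
\end{equation}
Suppose that $\xi(\alpha^\vee)<0$ for an affine simple root $\alpha$. Integrability and \eqref{dem} force $x_{-\alpha}v=0$. The reflection $s_\alpha$ permutes the other positive real roots, so the reflected vector again satisfies \eqref{dem}, with $s_\alpha\xi$ in place of $\xi$. The level is positive, so finitely many such steps lead to a dominant weight. There \eqref{dem} says that the vector is a highest weight vector. The module it generates is integrable, hence irreducible.
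\end{proof}

\begin{cor}
Let $\lambda,\mu$ be thin. The vectors of weight $\mu$ in $\Wl(\lambda)$ killed by $\n^+[t]$ and $t\h[t]$ are multiples of $e^\mu$. They have degree $d(\lambda,\mu)$.
\end{cor}

\begin{proof}
These vectors form a graded space, whose non-zero homogeneous elements are extremal by the lemma. The degree is determined by the fact that all extremal weights of an irreducible module have the same norm.
\end{proof}

\subsection{}\label{lattice}
In this subsection $\g$ is simply laced. Identify $\h$ with $\h^*$ and write $\gamma(k)=\gamma\otimes t^k$. The construction of Frenkel and Kac \cite{FK} gives
\[
L=\bigoplus_{\gamma\in P}\operatorname{Sym}(t^{-1}\h[t^{-1}])\,e^\gamma,
\]
and the Weyl group permutes the lines $\C e^\gamma$.

\begin{lem}
Let $\nu\le\lambda$ be dominant, with $\lambda-\nu=\sum_kn_k\alpha_k$. Then $e^\nu\in D(\lambda)$. For $\gamma\in\h$, the vector $\gamma(-1)e^\nu$ lies in $D(\lambda)$ if and only if $\gamma$ is in the span of the $\alpha_k$ with $n_k>0$.
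\end{lem}

\begin{proof}
Let $\alpha$ be a positive root with $\nu+\alpha\le\lambda$. If $\nu+\alpha$ is not dominant, then $(\nu+\alpha,\alpha_j)=(\alpha,\alpha_j)=-1$ for some $j$. Then $\alpha+\alpha_j$ is a root and $(\lambda-\nu-\alpha,\alpha_j)>0$, so $s_j(\nu+\alpha)=\nu+\alpha+\alpha_j\le\lambda$. Repeating this, we see that for $n_k>0$ the weight $\nu+\alpha_k$ is conjugate to a dominant $\kappa$ with $\nu<\kappa\le\lambda$. By downward induction on $\nu$, it follows that $e^{\nu+\alpha_k}\in D(\lambda)$. The vertex operator formulas
\[
(x_k^-\otimes t^{\nu_k+1})e^{\nu+\alpha_k}=\pm e^\nu,\qquad (x_k^-\otimes t^{\nu_k})e^{\nu+\alpha_k}=\pm\alpha_k(-1)e^\nu
\]
now put $e^\nu$ and $\alpha_k(-1)e^\nu$ in $D(\lambda)$.

If $n_k=0$, then $\omega_k(1)$ kills $D(\lambda)_\nu$, because it kills $e^\lambda$ and commutes with $x_j^-\otimes\C[t]$ for $j\ne k$. Since $\omega_k(1)\gamma(-1)e^\nu=(\omega_k,\gamma)e^\nu$, the converse follows.
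\end{proof}

\subsection{}\label{fold}
If $\g$ has type $B_n$, $F_4$ or $G_2$, realize it as the fixed subalgebra of a diagram automorphism of $\tilde\g$, of type $D_{n+1}$, $E_6$ or $D_4$ respectively. Objects attached to $\tilde\g$ carry a tilde. Lift the nodes by $\tilde\imath=i$ in types $B_n$ and $G_2$, and by $(1,2,3,4)\mapsto(2,4,3,6)$ in type $F_4$. Put $\tilde\lambda=\sum_a\tilde\omega_{\tilde\imath_a}$. By Section~\ref{table}, restriction to $\h$ is a bijection from the weights $\tilde\nu\preceq\tilde\omega_{\tilde\imath}$ to the weights $\nu\preceq\omega_i$.

Long root vectors of $\g$ are root vectors of $\tilde\g$, so $\tilde L$ has level one over $\hat\g$. Lemma~\ref{extremal} therefore gives graded embeddings
\begin{equation}\label{emb}
\Wl(\lambda)\hookrightarrow\tilde W_{\mathrm{loc}}(\tilde\lambda)\qquad\text{for thin }\lambda.
\end{equation}

\subsection{}\label{fund}
The multiplicities of simple $\g$-modules in $\Wl(\omega_i)$ are given by the fermionic formula \cite[Corollary C]{N}, which is evaluated in \cite{HKOTY,Kl}. Outside types $E_7$ and $E_8$ the result is
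\begin{equation}\label{mult}
\Wl(\omega_i)\cong_\g\bigoplus_{\nu\preceq\omega_i}V(\nu)^{\oplus m(i,\nu)}.
\end{equation}
Here $m(i,\nu)=1$, except that $m(4,\omega_2)=2$ in type $E_6$ and $m(2,\omega_1)=2$ in type $F_4$. We also use that in type $E_7$ each of $V(\omega_2)$ and $V(\omega_7)$ occurs twice in $\Wl(\omega_5)$.

\begin{prop}
\begin{enumerate}[\rm(i)]
\item $S(i,\nu)\ne0$ if and only if $\nu\preceq\omega_i$. In that case $S(i,\nu)\cong\bb(i,\nu)^*$.
\item Outside types $E_7$ and $E_8$ we have $\dim S(i,\nu)=m(i,\nu)$ for $\nu\preceq\omega_i$. In types $B_n$, $F_4$ and $G_2$, the map \eqref{emb} identifies $S(i,\nu)$ with $\tilde S(\tilde\imath,\tilde\nu)$.
\item Let $\nu\preceq\omega_i$ be fundamental. If $\nu\in Q_\ell$, then $\dim S(i,\nu)>1$ if and only if $\omega_i-\nu$ has full support. If $\nu\notin Q_\ell$, then $\dim S(i,\nu)=1$, unless $\g$ has type $E_7$, $i=5$ and $\nu\in\{\omega_2,\omega_7\}$. In these two cases $e^\nu,\ \nu(-1)e^\nu$ is a basis.
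\end{enumerate}
\end{prop}

\begin{proof}
Let $\g$ be simply laced. By Lemma~\ref{lattice}, $e^\nu\in S(i,\nu)$ for all dominant $\nu\le\omega_i$. By Corollary~\ref{extremal}, this vector spans the socle over $\bb(i,\nu)$. A faithful module with simple socle over a finite-dimensional commutative local algebra is the dual of that algebra. This proves (i).

For $\nu=\omega_j$ the algebra $\bb(i,\nu)$ is generated by $h_j\otimes t$, which thus acts on $S(i,\nu)$ by a single Jordan block. So $\dim S(i,\nu)>1$ if and only if $S(i,\nu)$ contains a non-zero vector $\gamma(-1)e^\nu$. We have
\[
(x_k^+\otimes t^s)\gamma(-1)e^\nu=-(\alpha_k,\gamma)(x_k^+\otimes t^{s-1})e^\nu ,
\]
so such a vector is singular exactly when $\gamma\in\C\omega_j$. Every simple root has a positive coefficient in $\omega_j$. By Lemma~\ref{lattice}, the condition is therefore that $\omega_i-\omega_j$ have full support. This holds for $\omega_4-\omega_2$ in type $E_6$. Since \eqref{mult} bounds $\dim S(i,\nu)$ from above, (ii) follows for simply laced $\g$.

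In type $C$ everything follows from \eqref{mult}. In types $B_n$, $F_4$ and $G_2$, the space $\tilde S(\tilde\imath,\tilde\nu)$ has dimension $m(i,\nu)$ and is killed by $\n^+[t]$. For (ii) it suffices to show that it lies in $\Wl(\omega_i)$. This is clear for $\nu=\omega_i$. For $\nu\ne\omega_i$, compare the parts of positive degree of the two local Weyl modules, using \eqref{mult} and the branching rules
\begin{gather*}
\Lambda^k\C^{2n+2}=\Lambda^k\C^{2n+1}\oplus\Lambda^{k-1}\C^{2n+1},\\
27=26+1,\qquad 78=52+26,\qquad 650=324+273+26+26+1 .
\end{gather*}
In the second line simple modules for $E_6$ and $F_4$ are named by their dimensions. We find that $V(\nu)$ has the same multiplicity in both parts, so their isotypic components agree. The only exception is $(i,\nu)=(2,0)$ in type $F_4$, and there $e^0=\pm(x_\theta^-\otimes t)e^\theta$ lies in $\Wl(\omega_2)$ because $e^\theta$ does. This proves (ii). Part (i) follows as before, since in the only two-dimensional case $\nu$ is thin.

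Part (iii) follows from (ii) and from the criterion above for simply laced $\g$. In type $E_8$ we have $P=Q_\ell$. In type $E_7$ the fundamental weights outside $Q_\ell$ are $\omega_7<\omega_2<\omega_5$. Here $\omega_2-\omega_7$ does not involve $\alpha_7$, while $\omega_5-\omega_2$ has full support.
\end{proof}

\section{Proof of Theorem \ref{dual}}\label{s4}
Write $H$, $H^T$ and $\bB$ for $H(\mu,\lambda)$, $H^T(\mu,\lambda)$ and $\bB_{\lambda,\mu}$. The algebra $\bB$ for $\C[t^{\pm1}]$ is the localization at $z_1\cdots z_m$ of the algebra for $\C[t]$. Indeed, $r_j(0)$ is a unit in the target of \eqref{B}, which is finite over that localization. By Section~\ref{known}, we may therefore assume $A=\C[t]$ in this section and the next.

\subsection{}\label{ann}
\begin{lem}
The image of $\bA_\lambda\otimes\bA_\mu$ in the endomorphisms of $H$ is $\bB$. The last two assertions of Theorem~\ref{dual} hold.
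\end{lem}

\begin{proof}
By Proposition~\ref{fund}(i), the non-zero summands of \eqref{HT} are indexed by $\cD(\mu,\lambda)$. On the summand indexed by $\bnu$, the element $h_j\otimes t^k$ acts as the sum over $a$ of $h_j\otimes(t+z_a)^k$ acting in the $a$th factor. This is the $k$th power sum of the roots of $\prod_ar_j^{i_a,\nu^a}(u-z_a)$. So the action on $H^T$ factors through \eqref{B}, and $\bB$ acts faithfully. By Section~\ref{tensor},
\[
\delta_\lambda H^T\subset H\otimes_{\bA_\lambda}A^{\otimes m}\subset H^T .
\]
Hence $H$ and $H^T$ have the same annihilator, and the rank of the torsion-free $\bA_\lambda$-module $H$ is the rank of $H^T$ over $A^{\otimes m}$.
\end{proof}

\subsection{}\label{ADE}
Let $\g$ be simply laced. For an $\bA_\lambda$-module $M$ put $M^\vee=\Hom_{\bA_\lambda}(M,\bA_\lambda)$. Let $C$ be the quotient of $W_A(\lambda)_\mu^\vee$ by the images of the transposes of all the maps
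\[
x_j^+\otimes t^k:W_A(\lambda)_\mu\longrightarrow W_A(\lambda)_{\mu+\alpha_j}.
\]
The weight spaces are finitely generated and projective over $\bA_\lambda$, so $H=C^\vee$. Transposition makes $C$ a graded module, bounded below, over the connected graded algebra $\mathbf E=\bA_\lambda\otimes U(t\h[t])$.

The space $C/\mathbf E_{>0}C$ is dual to the space of vectors in Corollary~\ref{extremal}. By the graded Nakayama lemma, $C$ is generated over $\mathbf E$ by one element of degree $-d(\lambda,\mu)$. The same is true of the quotient $\bar C$ of $C$ by its $\bA_\lambda$-torsion. Since $H=\bar C^\vee$ and $\bar C\subset H^\vee$, the modules $\bar C$ and $H$ have the same annihilator in $\mathbf E$. The algebra $\mathbf E$ acts on $H$ through its quotient $\bA_\lambda\otimes\bA_\mu$, so Lemma~\ref{ann} gives $\bar C\cong\bB$. Thus
\begin{equation}\label{shift}
H\cong\bB^\vee,\quad\text{with the degrees of $\bB^\vee$ raised by }d(\lambda,\mu).
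\end{equation}
This also holds in type $C$, where $H=\bB=0$ for $\mu\ne\lambda$ and $H=\bB=\bA_\lambda$ for $\mu=\lambda$.

\subsection{}\label{unfold}
Now let $\g$ have type $B_n$, $F_4$ or $G_2$, and assume $\cD(\mu,\lambda)\ne\emptyset$. Write $\lambda=\lambda'+\lambda''$, with $\lambda'$ supported on the long nodes and $\lambda''$ on the short ones. A decomposition $\bnu$ splits $\mu=\mu'+\mu''$ accordingly. It also lifts, term by term, to a decomposition of a weight $\tilde\mu$ of $\tilde\g$.

These weights do not depend on $\bnu$. In types $B_n$ and $G_2$ we have $\mu''=\lambda''$. In type $F_4$ exactly $\lambda_3-\mu_3$ of the terms $\omega_3$ are replaced by $\omega_4$. So $\mu''$ and its lift are determined. For long $i_a$ the difference $\tilde\omega_{\tilde\imath_a}-\tilde\nu^a$ is fixed by the diagram automorphism, so the sum of these differences is determined by its restriction $\lambda'-\mu'$. Hence
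\[
\tilde\cD(\tilde\mu,\tilde\lambda)=\cD(\mu,\lambda)=\cD(\mu',\lambda')\times\cD(\mu'',\lambda'').
\]

By \eqref{emb} we have $T(\lambda)\subset\tilde T(\tilde\lambda)$, and therefore $W_A(\lambda)\subset\tilde W_A(\tilde\lambda)$, over the common ring $\bA_\lambda$. Proposition~\ref{fund}(ii) gives $H^T=\tilde H^T$, so
\[
H=H^T\cap W_A(\lambda)\ \subset\ \tilde H=H^T\cap\tilde W_A(\tilde\lambda).
\]
Moreover $\bB=\tilde\bB$. In types $B_n$ and $G_2$ the generators are the same. In type $F_4$ the polynomials $r_1,r_2,r_3$ are $\tilde r_2,\tilde r_4,\tilde r_3$, and
\[
\tilde r_5=1,\qquad r_4=\tilde r_1\tilde r_6,\qquad \tilde r_6=\tilde r_1p_4p_3/r_3 .
\]
Here we use that the coefficients of a quotient, or of a monic square root, of monic polynomials are polynomials in their coefficients.

The following proposition completes the proof of Theorem~\ref{dual}.

\begin{prop}
We have $H=b\tilde H$ for a non-zero-divisor $b\in\bB$. In types $B_n$ and $G_2$ one can take $b=1$, and \eqref{shift} holds.
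\end{prop}

\begin{proof}
Let $U\subset\Spec\bA_\lambda$ be the open set where the variables attached to short nodes are pairwise distinct. Let $U'$ be the open set where none of them equals a variable attached to a long node. The complement of $U\cup U'$ has codimension at least two.

At a point of $U$ all the weights $\lambda^c$ are thin. By \eqref{emb}, the map $W_A(\lambda)\to\tilde W_A(\tilde\lambda)$ is injective on the fibres over $U$, so its cokernel is locally free there. This cokernel contains $\tilde H/H$, which is torsion by Lemma~\ref{ann}. So $H=\tilde H$ over $U$.

Use primes for the objects attached to $(\mu',\lambda')$ and $(\mu'',\lambda'')$. The previous paragraph, applied to $\lambda'$, gives $H'=\tilde H'$. Over $U'$ we have $W_A(\lambda)=W_A(\lambda')\otimes W_A(\lambda'')$ by Proposition~\ref{known}, and likewise for $\tilde\g$. Intersecting with $H^T$, we get
\[
H=H'\otimes H'',\qquad \tilde H=H'\otimes\tilde H''\qquad\text{over }U'.
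\]

The algebra $\bB''$ is a polynomial ring contained in $\bB$. In types $B_n$ and $G_2$ it is $\bA_{\lambda''}$. In type $F_4$ it is freely generated by the coefficients of $r_3$, $p_3/r_3$ and $p_4$. Its rank over $\bA_{\lambda''}$ is $|\cD(\mu'',\lambda'')|$, so $H''$ and $\tilde H''$ have rank one over $\bB''$. They are reflexive over $\bA_{\lambda''}$, since the identity $H=C^\vee$ holds in all types. They are then reflexive over the finite normal extension $\bB''$, and hence free over it. Thus $H''=b\tilde H''$ for some $b\in\bB''$. This element is invertible over $U$, by the second paragraph applied to $\lambda''$.

Now $H$ and $b\tilde H$ are reflexive $\bA_\lambda$-submodules of $\tilde H$ which agree over $U\cup U'$. They are therefore equal. In types $B_n$ and $G_2$ both $H''$ and $\tilde H''$ are generated by the highest weight vector, so we can take $b=1$. In these types $\tilde\lambda-\tilde\mu$ is fixed by the diagram automorphism, which gives $d(\tilde\lambda,\tilde\mu)=d(\lambda,\mu)$.
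\end{proof}

\section{Proof of Theorem \ref{free}}\label{s5}

\subsection{}
Let $\g$ be classical or of type $G_2$. Given a decomposition and $2\le i\le N$, let $K_i$ be the set of $a$ such that $\nu^a=\omega_j$ with $j<i\le i_a$ and $i\equiv i_a\pmod 2$. Put $K_i=\emptyset$ for the other $i$. Then $\lambda-\mu=\sum_{i=2}^N|K_i|(\omega_i-\omega_{i-2})$, and this equation determines the numbers $k_i=|K_i|$.

Conversely, suppose that non-negative integers $k_i$ as in the theorem exist. To give a decomposition is to choose, for $i=N,\dots,2$ in turn, a subset $K_i$ of size $k_i$ in $\{a:i_a=i\}\sqcup K_{i+2}$. The latter set has $\lambda_i+k_{i+2}=\mu_i+k_i$ elements. Hence $|\cD(\mu,\lambda)|=\prod_i\binom{\mu_i+k_i}{k_i}$.

Let $\mathbf F$ be the algebra defined by \eqref{rel}. It is obtained from $\bA_\lambda$ by adjoining, for decreasing $i$, a universal factorization of a monic polynomial. Each step is a base change of an extension
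\[
\C[x_1,\dots,x_{l+k}]^{\Sg_{l+k}}\subset\C[x_1,\dots,x_{l+k}]^{\Sg_l\times\Sg_k}.
\]
This extension is free of graded rank $\qbinom{l+k}{k}_q$. Its dual is free of rank one over the larger ring, on a generator of degree $-lk$; this is Poincar\'e duality in the equivariant cohomology of a Grassmannian. So $\mathbf F$ is free of graded rank $\prod_i\qbinom{\mu_i+k_i}{k_i}_q$, and $\mathbf F^\vee$ is free over $\mathbf F$ on a generator of degree $-\sum_i\mu_ik_i$.

Setting $f_i=\prod_{a\in K_i}(u-z_a)$ defines a homomorphism from $\mathbf F$ to the target of \eqref{B}. Its image is $\bB$, because $f_i=p_if_{i+2}/r_i$. By Theorem~\ref{dual}, $\bB$ has rank $|\cD(\mu,\lambda)|$, which is the rank of the free module $\mathbf F$. Hence $\mathbf F\cong\bB$, and part (i) follows from \eqref{shift}.

\subsection{}\label{Y}
Part (ii) rests on a lemma in commutative algebra. For monic polynomials $p,f,\dots$ with indeterminate coefficients, let $\C[p,f,\dots]$ be the polynomial ring on these coefficients. Let $p,f,r$ have degrees $l,n,k$, where $k\le l+n$. For $J\subset\{1,\dots,l\}$ and $K\subset\{1,\dots,n\}$ with $|J|+|K|=k$, put
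\[
R_K=\C[y_1,\dots,y_l,\ z_1,\dots,z_n,\ \varepsilon_b\,(b\in K)]/(\varepsilon_b^2),\qquad x_b=z_b+\varepsilon_b .
\]
Define $\pi_{J,K}:\C[p,f,r]\to R_K$ by
\[
p\mapsto\prod_{a=1}^l(u-y_a),\qquad f\mapsto\prod_{b=1}^n(u-z_b),\qquad r\mapsto\prod_{a\in J}(u-y_a)\prod_{b\in K}(u-x_b).
\]
Its kernel depends only on $|K|$. Let $Y(l,n,k)$ be the quotient of $\C[p,f,r]$ by the intersection of all these kernels. It is graded, and finite over $\C[p,f]$.

\begin{lem}
$Y(l,n,k)$ is a free $\C[p,f]$-module.
\end{lem}

\begin{proof}
Suppose first that $l=0$, so that $|K|=k$. Put $g_0=\prod_{b\notin K}(u-z_b)$. After inverting the differences of the $x_b$, we have
\[
\frac fr=g_0\prod_{b\in K}\Big(1+\frac{\varepsilon_b}{u-x_b}\Big)=g+\sum_{b\in K}\frac{\eta_b}{u-x_b}.
\]
Here $g$ is monic and congruent to $g_0$ modulo nilpotents, and $\eta_b$ is $\varepsilon_b$ times an element congruent to $g_0(x_b)$.

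Now treat $g$ and the $\eta_b$ as independent variables, and let $R'=\C[g][x_b,\eta_b\,(b\in K)]/(\eta_b^2)$. The formulas above define a map $R'\to R_K$, once the differences of the $x_b$ are inverted in both rings. It is injective, because it is so on the graded rings associated with the nilradicals. Hence $Y(0,n,k)$ is the image of $\C[f,r]$ in $R'$ under
\[
r\mapsto\prod_b(u-x_b),\qquad f\mapsto r\cdot\Big(g+\sum_b\frac{\eta_b}{u-x_b}\Big).
\]
Expand $f/r$ at infinity. We see that this image is generated by the coefficients of $g$ and the sums $\sum_bx_b^s$ and $\sum_b\eta_bx_b^s$ for $s\ge0$. A symmetric power of a commutative $\C$-algebra is generated by power sums, so the image is $(R')^{\Sg_k}$. This is a direct summand of the finite free $\C[g,r]$-module $R'$. It is thus Cohen--Macaulay of dimension $n$. Being graded and finite over $\C[f]$, it is free over $\C[f]$.

Now let $Y=Y(l,n,k)$ be arbitrary. For $\max(0,k-l)\le j\le\min(k,n)$ put
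\[
Y_j=\C[p',p'']\otimes Y(0,n,j),\qquad\deg p'=k-j,\quad\deg p''=l-k+j .
\]
Let $r''$ denote the polynomial $r$ of $Y(0,n,j)$. The formulas $p\mapsto p'p''$ and $r\mapsto p'r''$ define a map $Y\to Y_j$. For $|K|=j$, the map $\pi_{J,K}$ factors through an embedding $Y_j\subset R_K$. Each $Y_j$ is free over $\C[p,f]$ by the first case.

Let $I_j\subset Y$ be the intersection of the kernels of the maps to $Y_{j'}$ for $j'<j$. Consider the resultant
\[
\rho=\Res(r'',p'')=\prod_{b\in K}p''(x_b)\in Y_j.
\]
Either $\rho=1$, or $\rho$ is monic of degree $j$ in the constant term $c$ of $p''$. In particular it is not a zero-divisor. We claim that the image of $I_j$ in $Y_j$ is $\rho Y_j$. This proves the lemma, since the $I_j$ then filter $Y$ with free quotients.

Every element of $Y_j$ is the image of some $F\in\C[p',r'',p,f]$. Form the sum
\[
G=\sum_{r=p'r''}F\cdot\frac{\Res(r'',p)}{\Res(r'',p')}
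\]
over all ways to distribute the roots of $r$ between $p'$ and $r''$. It is symmetric in these roots and has at most simple poles along the diagonals. So $G\in\C[p,f,r]$. Under $\pi_{J,K}$, a term vanishes if $r''$ receives one of the roots $y_a$. If $|K|<j$ all terms vanish. If $|K|=j$ one term remains, and it equals $F\rho$. Thus the image of $I_j$ contains $\rho Y_j$.

For the other inclusion we may assume $\rho\neq1$. Let $G\in I_j$ and $|K|=j$. For $a\notin J$ and $b\in K$, the substitution $y_a=x_b$ makes $\pi_{J,K}$ and $\pi_{J\cup\{a\},K\setminus\{b\}}$ equal. So $\pi_{J,K}(G)$ is divisible by every such $x_b-y_a$. The ring $R_K$ is free over the polynomial ring in the $y_a$ and $x_b$, so $\pi_{J,K}(G)$ is divisible by their product $\rho$.

Divide the image of $G$ by $\rho$ in $Y_j$, as polynomials in $c$. The remainder has degree less than $j$ in $c$. It is a multiple of $\rho$ in $R_K$, and hence in the subring of elements symmetric in the $y_a$ with $a\notin J$. That subring is a polynomial ring in $c$ over a smaller ring, so the remainder is zero.
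\end{proof}

\subsection{}
By Theorem~\ref{dual}, part (ii) follows once $\bB$ is free over $\bA_\lambda$. By Section~\ref{unfold} it suffices to treat type $E_6$. Given a decomposition, let $g_3,g_5,e,f$ be the products of $u-z_a$ over the $a$ for which $(i_a,\nu^a)$ is, respectively,
\[
(3,\omega_6),\qquad(5,\omega_1),\qquad(4,\omega_1+\omega_6),\qquad(4,\omega_2)\text{ or }(4,0).
\]
In the target of \eqref{B} we have
\[
p_3=r_3g_3,\quad p_5=r_5g_5,\quad r_1=p_1g_5e,\quad r_6=p_6g_3e,\quad p_4=r_4ef .
\]
So the degrees of $g_3,g_5,e,f$ do not depend on the decomposition, and their coefficients lie in $\bB$. Thus $\bB$ is a quotient of $\mathbf R\otimes\C[p_2,f,r_2]$, where
\[
\mathbf R=\C[p_1,p_6,r_3,g_3,r_5,g_5,r_4,e].
\]
Each component of \eqref{B} is the tensor product of an injective map on $\mathbf R$ and a map $\pi_{J,K}$, and all pairs $(J,K)$ occur. Therefore
\[
\bB\cong\mathbf R\otimes Y(\lambda_2,\deg f,\mu_2).
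\]
By Lemma~\ref{Y} this is free over $\mathbf R\otimes\C[p_2,f]$, which is free over $\bA_\lambda$. \qed

\section{Proof of Theorem \ref{inj}}\label{s6}

\subsection{}\label{prep}
Here $A$ is again either of the two rings. For $s\in S(i,\nu)$, let $\iota_s:W_A(\nu)\to W_A(\omega_i)$ send $w_\nu$ to $s\otimes1$. If $\nu\preceq\omega_i$ is zero or fundamental, then $e^\nu\in S(i,\nu)$ by Corollary~\ref{extremal}, and we write $\iota$ for $\iota_{e^\nu}$. For $\nu\neq0$ this is the inclusion $D(\nu)\otimes A\subset D(\omega_i)\otimes A$. For $\nu=0$ it is the inclusion of $\C e^0\otimes1$.

For a decomposition $\bnu$, let $\tau_\bnu:W_A(\mu)\to\bigotimes_aW_A(\nu^a)$ be the natural map. It is injective for elementary $\bnu$, by Section~\ref{tensor}. The element $s_1\otimes\dots\otimes s_m\otimes f$ of \eqref{HT} corresponds to the homomorphism
\[
f\cdot(\iota_{s_1}\otimes\dots\otimes\iota_{s_m})\circ\tau_\bnu:W_A(\mu)\to T(\lambda).
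\]
We shall use the following three observations.

(a) Let $M$ be an $\Sg_\lambda$-stable $A^{\otimes m}$-submodule of $H^T$ of rank $k$. Then $M\cap H$ has rank $k$ over $\bA_\lambda$, by Galois descent and \eqref{sandwich}.

(b) If $\bnu$ is not elementary, the $\bnu$-component of $\prod_jr_j$ has a repeated root modulo nilpotents. So its discriminant $\Delta_\mu\in\bA_\mu$ acts nilpotently on that summand of $H^T$. Hence a map with no elementary components kills $w_\mu\Delta_\mu^k\ne0$ for large $k$.

(c) Let $v_i$ be the highest weight vector of the summand of $L$ containing $D(\omega_i)$, and let $\omega_i^-$ be its $\h$-weight. This weight is zero if $\omega_i\in Q_\ell$, and fundamental otherwise. Every non-zero submodule of $D(\omega_i)$ contains a vector killed by $\n^+\oplus t\g[t]$, and so contains $v_i$. Hence $\omega_i^-\le\nu$ for all $\nu\preceq\omega_i$. It follows that $\lambda^-=\sum_a\omega_{i_a}^-$ has just one decomposition. Also $v_j=v_i$ if $\omega_j\preceq\omega_i$, so $\mu^-=\lambda^-$ whenever $\mu$ has an elementary decomposition. If $\omega_i\in Q_\ell$, then $v_i\otimes A$ is the space of invariants in $W_A(\omega_i)$.

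\subsection{}
We prove that the condition in (i) is necessary. If some decomposition is not elementary, apply (a) to the sum of the non-elementary summands of $H^T$. By (b), this yields a non-zero map which is not injective.

Suppose then that all decompositions are elementary and that the condition fails. Let $M\subset H^T$ be obtained from \eqref{HT} by replacing $S(i_a,\nu^a)$ with $\C e^{\nu^a}$ whenever $\omega_{i_a}\notin Q_\ell$. By Proposition~\ref{fund}(iii) and (a), the rank of $M\cap H$ is at least two. By \eqref{sandwich}, the non-zero vector
\[
v=\Big(\bigotimes_jv_j^{\otimes\mu_j}\Big)\otimes\delta_\mu
\]
lies in $W_A(\mu)$. By (c), every map $\iota_s$ used in $M$ sends $v_j\otimes A$ (or $\C$, if its source is $W_A(0)$) into $v_{i_a}\otimes A$. So $\varphi\mapsto\varphi(v)$ is an $\bA_\lambda$-linear map from $M\cap H$ to $(\bigotimes_av_{i_a})\otimes\bA_\lambda$. The target has rank one, so some non-zero $\varphi$ kills $v$.

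\subsection{}
Conversely, let $\bnu$ be the only decomposition and let all its relations be good. If every $S(i_a,\nu^a)$ is a line, a non-zero element of $H$ has the form $f\cdot(\iota\otimes\dots\otimes\iota)\tau_\bnu$ with $f\ne0$. Such a map is injective.

By Proposition~\ref{fund}(iii), the remaining case occurs in type $E_7$. Let $K$ be the set of $a$ with $i_a=5$ and $\nu^a\in\{\omega_2,\omega_7\}$. For $\nu\in\{\omega_2,\omega_7\}$ write $\iota'=\iota_{\nu(-1)e^\nu}$. We claim that the composite
\begin{equation}\label{quot}
W_A(\nu)\xrightarrow{\ \iota'\ }W_A(\omega_5)\longrightarrow\big(D(\omega_5)/D(\nu)\big)\otimes A
\end{equation}
is injective. The translation operator $\partial=L_{-1}$ on $L$ satisfies
\[
[\partial,x\otimes t^k]=-kx\otimes t^{k-1},\qquad\partial e^\gamma=\gamma(-1)e^\gamma .
\]
So it induces a $\g[t]$-homomorphism $\bar\partial:D(\nu)\to L/D(\nu)$. The map \eqref{quot} equals $\bar\partial\otimes1$, since the two agree on $w_\nu$. By Lemma~\ref{lattice} we have $\bar\partial e^{\omega_7}\ne0$, because $\nu-\omega_7$ does not involve $\alpha_7$. By (c), $\bar\partial$ is injective, and the claim follows.

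Write a non-zero $\varphi\in H$ as $\sum_{E\subset K}f_E\,\iota_E\tau_\bnu$, where $\iota_E$ is the tensor product with $\iota'$ in the positions of $E$ and $\iota$ elsewhere. Choose $E$ maximal with $f_E\ne0$, and apply the projection in \eqref{quot} in the positions of $E$. This kills every term except the one indexed by $E$, which becomes an injective map. So $\varphi$ is injective, and (i) is proved.

\subsection{}
We now construct the embeddings in (ii). Let $\bnu$ be an elementary decomposition and put $\psi=(\iota\otimes\dots\otimes\iota)\tau_\bnu$. This is an injective map into $T(\lambda)\subset L^{\otimes m}\otimes A^{\otimes m}$, and $\Sg_m$ acts on the last space. By \eqref{sandwich}, every $f\in A^{\otimes m}$ gives an element
\[
\varphi_f=\delta_\lambda\sum_{\sigma\in\Sg_\lambda}\sigma(f)\,\sigma\psi\ \in H .
\]
We choose $f$ by interpolation so that $\varphi_f$ is injective.

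Suppose that $|\mu|<m$. Then $\nu^b=0$ for some $b$, and $\sigma\psi(v)$ does not depend on $z_{\sigma(b)}$. Number the elements of $\Sg_\lambda$ as $\sigma_k$, $k\in\Z/n\Z$, where $n=|\Sg_\lambda|$. Any $mn$ distinct non-zero numbers $c_{a,j}$, with $1\le a\le m$ and $j\in\Z/n\Z$, define a grid of $n^m$ points $(c_{1,j_1},\dots,c_{m,j_m})$. On such a grid, consider the equations
\[
\sum_k\sigma_k(f)F_k=0
\]
for functions $F_k$ which do not depend on the coordinate $\sigma_k(b)$. These are $n^m$ linear equations in $n\cdot n^{m-1}$ unknown values.

Fix one grid. Its translates under $\Sg_\lambda$ are disjoint, so we can choose $f$ such that $\sigma_k(f)$ is $1$ at the grid points with $\sum_aj_a=k$ and $0$ at the others. The system then has a permutation matrix on this grid. It is therefore invertible on a generic grid. If $\varphi_f(v)=0$, it follows that $\psi(v)$ vanishes on a dense set, and so $v=0$.

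Suppose next that $|\mu|=m$ and $\prod\mu_i!\ge\prod\lambda_i!$. The stabilizer $G\subset\Sg_m$ of $\bnu$ fixes the image of $\psi$, and $|G|\ge|\Sg_\lambda|$. So any $k$ left cosets of $G$ meet at least $k$ left cosets of $\Sg_\lambda$. By Hall's marriage theorem, $\Sg_m/G$ has a set of representatives $\Sigma$ lying in distinct left cosets of $\Sg_\lambda$. If $\varphi_f(v)=0$, then applying $\pi\in\Sigma$ gives
\[
\sum_{\pi'\in\Sigma}\Big(\sum_{\sigma\in\pi\Sg_\lambda\cap\pi'G}\sigma(f)\Big)\,\pi'\psi(v)=0 .
\]
Fix a point with distinct non-zero coordinates. Choose $f$ so that at this point $\sigma(f)$ is $1$ for $\sigma\in\Sigma$ and $0$ for the other $\sigma\in\Sg_m$. The matrix of the system is the identity at that point, so its determinant is non-zero. Again $v=0$.

\subsection{}
Finally, let $\varphi\in H$ be injective. By (b), $\mu$ has an elementary decomposition. Hence $|\mu|\le m$ and $\mu^-=\lambda^-$. Assume that $|\mu|=m$, and in type $E_7$ that $\mu_5=\lambda_5$. We may take $A=\C[t]$, since in the Laurent case we can multiply $\varphi$ by a power of $z_1\cdots z_m$ and restrict it to $W_{\C[t]}(\mu)$.

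On singular vectors $\varphi$ induces an injective linear map
\[
H(\mu^-,\mu)\longrightarrow H(\lambda^-,\lambda),
\]
which raises degrees by a bounded amount. These are finitely generated graded modules over $\bA_\mu$ and $\bA_\lambda$. By (c), Theorem~\ref{dual} and Proposition~\ref{fund}(iii), they have the same rank $\kappa$, equal to $2^{\lambda_5}$ in type $E_7$ and to $1$ otherwise. The ring $\bA_\mu$ is polynomial on $m$ generators, of degrees $1,\dots,\mu_i$ for each $i$, and similarly for $\bA_\lambda$. So the parts of degree at most $n$ of the two modules have dimensions asymptotic to
\[
\frac{\kappa\,n^m}{m!\prod_i\mu_i!}\qquad\text{and}\qquad\frac{\kappa\,n^m}{m!\prod_i\lambda_i!}.
\]
Injectivity forces $\prod_i\mu_i!\ge\prod_i\lambda_i!$. \qed

\end{document}
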